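\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Multiple polylogarithms in cyclotomic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

{\bf 1. The dimension problem}. How many of the numbers
\begin{equation}\label{li}
Li_{n_1,\dots,n_m}(x_1,\dots,x_m)=\sum_{0<k_1<\dots<k_m}
\frac{x_1^{k_1}\cdots x_m^{k_m}}{k_1^{n_1}\cdots k_m^{n_m}},
\qquad x_1^N=\dots=x_m^N=1,
\end{equation}
are independent? Goncharov [G1] turned this into a question about the cyclotomic Lie algebra $C_\bullet(N)$. Its graded dual is spanned by the motivic versions of (\ref{li}), taken modulo products and $2\pi i$. This dual is graded by the weight $w=n_1+\dots+n_m$ and filtered by the depth $m$. Let $d_{w,m}(N)$ be the dimension of the $(w,m)$-component of the associated graded space. It bounds from above the corresponding dimension for the numbers (\ref{li}), and the period conjecture predicts equality.

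We fix $w\ge m\ge2$ and let $N$ grow. Put
\begin{gather*}
b=\binom{w-1}{m-1},\qquad
F_{w,m}(N)=\frac bm\Bigl(\frac{\varphi(N)}2\Bigr)^m,\\
J_m(N)=[GL_m(\Z):\Gamma_1(N;m)]=N^m\prod_{p|N}(1-p^{-m}).
\end{gather*}
Here $\Gamma_1(N;m)$ is the stabilizer of the vector $(0,\dots,0,1)$ modulo $N$.

The theory of mixed Tate motives [DG] gives an upper bound for $d_{w,m}(N)$ with main term $F_{w,m}(N)$. Multiple polylogarithms exhaust the mixed Tate periods over $\Z[\zeta_N,1/N]$ for $N=2,3,4,8$ (Deligne [D]), for $N=1$ (Brown [Br1]), and for all powers of $2$ and of $3$ (Hirose [H]). They do not when $N\ge5$ is prime. Goncharov traced the defect to the cohomology of $\Gamma_1(N;m)$ and analysed it in low depth by means of modular complexes [G1--3]. For higher powers of a prime $p\ge5$ periods are also expected to be missing, see [Gl]. Weight two is discussed in [H].

{\bf 2. Prime power levels}. We show that for powers of primes $p\geq 5$, in every weight and depth, the dimension is asymptotically proportional to the index of $\Gamma_1(N;m)$. The constant does not depend on $p$.

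\begin{theorem}\label{A}
There are constants $\lambda_m$, depending only on $m$, with the following properties.

a) As $N\to\infty$ through all integers, $d_{w,m}(N)\le(b\lambda_m+o(1))\,J_m(N)$.

b) As $N\to\infty$ through powers of primes $p\ge5$, where $p$ may vary or stay fixed,
\begin{equation}\label{main}
d_{w,m}(N)\ \sim\ \binom{w-1}{m-1}\,\lambda_m\,[GL_m(\Z):\Gamma_1(N;m)].
\end{equation}
More generally, let $N$ be prime to $6$, and let $\eta(N)$ be the sum of the reciprocals of all its prime divisors except the smallest. Then
$$d_{w,m}(N)=\bigl(b\lambda_m+O(\eta(N))+o(1)\bigr)J_m(N).$$

c) One has $\lambda_2=\frac1{12}$, $\lambda_3=\frac1{48}$, and
$\ \frac1{m(3^m-1)}\le\lambda_m\le\frac{2^m}{m(5^m-1)}$ for all $m$.
\end{theorem}

\begin{corollary}\label{B}
For every prime $p$ the limit
$$\rho_m(p)=\lim_{\nu\to\infty}d_{w,m}(p^\nu)/F_{w,m}(p^\nu)$$
exists and is independent of $w$. It equals $1$ for $p=2,3$. For $p\ge5$
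$$
\rho_m(p)=m\,2^m\lambda_m\,\frac{p^m-1}{(p-1)^m}\ \le\ m\Bigl(\frac{95}{96}\Bigr)^{[m/3]}.
$$
\end{corollary}

In weight $w$ the top depth dominates. So $\rho_w(p)$ is the limiting proportion of the motivic periods of weight $w$ over $\Z[\zeta_{p^\nu},1/p]$, modulo products, which come from multiple polylogarithms of level $p^\nu$. For every $p\ge5$ this proportion tends to zero exponentially with the weight.

{\bf Examples}. For $p\ge5$
$$
\rho_2(p)=\frac{2(p+1)}{3(p-1)},\qquad \rho_3(p)=\frac{p^2+p+1}{2(p-1)^2}.
$$
Thus $\rho_2(7)=8/9$. The prime $5$ is a borderline case: $\rho_2(5)=1$, but $\rho_3(5)=31/32$.

{\bf 3. Levels with many prime factors}. Although no single prime $p\ge5$ attains the motivic bound, a sufficiently large set of them comes arbitrarily close.

\begin{theorem}\label{C}
Let $N\to\infty$ through the integers with a given set $S$ of prime divisors. Then
$$
1-m\binom m2\prod_{p\in S}\frac{p-2}{p-1}-o(1)\ \le\ \frac{d_{w,m}(N)}{F_{w,m}(N)}\ \le\ 1+o(1).
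$$
If $S$ contains $2$ or $3$, the ratio tends to $1$.
\end{theorem}

{\bf 4. The method}. Up to a negligible error we may replace $C_\bullet(N)$ by the Lie algebra generated by its depth one part. That part is a space of functions on $\Z/N\Z\times\C$ cut out by the distribution relations. In [D] and [H] these relations are handled by reduction modulo $2$ or $3$.

Instead we insert a parameter $z$ into them. The main step (theorem \ref{deform}) is that the true value $z=1$ behaves asymptotically like a generic one. The reason is that $z$ records a determinant in $GL_m(\Q)$, and a matrix with nontrivial determinant fixes very few vectors modulo $N$. We may then let $z$ tend to $0$, where the relations only say that a function is supported on the invertible residues. For $p\ge5$ such functions generate a Lie subalgebra which is nearly an ideal. We read this off from the modular triangulation of the hyperbolic plane.

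Ranks are compared by L\"uck's approximation method [L]. Distribution relations with parameters occur in the theory of universal norm distributions [O].

{\bf Remark}. The results are asymptotic. We do not find exact dimensions, and we do not settle the level one conjectures of [G1] and [BK]. The constant $\lambda_m$ is the von Neumann rank of an explicit element of $\Z[GL_m(\Z)]$, but we do not evaluate it for $m\ge4$. With $\lambda_1=1/2$, the formula of [BK] suggests $\exp\sum\lambda_mt^m=(1-t/2+t^2/24)^{-1}$. This is not proved or used here.

Throughout, implied constants may depend on $w$, and on $S$ when a set of primes $S$ has been fixed.

\section{The Lie algebra generated in depth one}

{\bf 1. Operators on configurations}. Set $A_N=\Z/N\Z\times\C$, with elements $x=(n,t)$. Let $P_m(N)$ be the space of complex functions on $A_N^m$ which are polynomial in $t_1,\dots,t_m$. The weight is $m$ plus the degree. The weight $w$ part $P_{w,m}(N)$ has dimension $bN^m$. Let $V(N)\subset P_1(N)$ consist of the even functions, $f(-x)=f(x)$.

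An element $f\in V(N)$ defines operators $P_{m-1}(N)\to P_m(N)$ by
\begin{equation}\label{circ}
(f\circ W)(x_1,\dots,x_m)=\sum_{i=1}^m f(x_i-x_{i-1})W(\hat x_i)-\sum_{i=1}^{m-1}f(x_{i+1}-x_i)W(\hat x_i).
\end{equation}
Here $x_0=0$, and $W(\hat x_i)$ is the value of $W$ on $(x_1,\dots,x_m)$ with $x_i$ omitted. For a graded subspace $E\subset V(N)$ let $L(E)$ be the Lie algebra of operators generated by $E$. It is bigraded by weight and depth. Put
$$\ell(E)=\dim L_{w,m}(E).$$

Formula (\ref{circ}) is a form of the Ihara action, compare [Br2] for $N=1$. To see this, let $\psi$ be a Lie polynomial in letters $X$ and $Y_g$, $g\in\Z/N\Z$, of positive degree in the $Y$'s. Let $\psi_h$ be its image under $Y_g\mapsto Y_{g+h}$. Let $D_\psi$ be the derivation $X\mapsto0$, $Y_h\mapsto[\psi_h,Y_h]$ of the free associative algebra, and put $\psi\circ W=D_\psi W+W\psi$. This is a representation of the Ihara bracket $\{\psi,\psi'\}=\psi\circ\psi'-\psi'\circ\psi$.

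The representation descends to the quotient by the words beginning with $X$, and the polynomials $\psi$ inject into this quotient. We identify the quotient with $\bigoplus_m P_m(N)$ by
$$
Y_{g_1}X^{l_1}\cdots Y_{g_m}X^{l_m}\longmapsto\prod_{j=1}^m\zeta_N^{\,g_j(n_j-n_{j-1})}t_j^{l_j},\qquad n_0=0.
$$
Suppose that $\psi$ is linear in the $Y$'s and corresponds to $f$. Then the terms $\psi_hY_h$ and $W\psi$ give the first sum in (\ref{circ}), and the terms $-Y_h\psi_h$ give the second. So $L(E)$ is the Lie algebra generated by $E$ under the Ihara bracket. Since $\psi\circ1=\psi$, evaluation at $1\in P_0(N)$ embeds $L_{w,m}(E)$ in $P_{w,m}(N)$.

Let $\Gamma=GL_m(\Z)$, and view $V(N)^{\otimes m}$ as a subspace of $P_m(N)$. Each term of $f_1\circ(f_2\circ\cdots(f_m\circ1))$ is, up to sign, a product of values of the $f_j$ on the edges of a tree with vertices $x_0,\dots,x_m$. These edges form a basis of the lattice of integral linear forms in $x_1,\dots,x_m$. Therefore the map $f_1\otimes\dots\otimes f_m\mapsto[f_1,[f_2,\dots,f_m]]$ is the restriction of an operator
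\begin{equation}\label{beta}
(\beta W)(x)=\sum_{\gamma\in\Gamma}a_\gamma W(\gamma x),
\end{equation}
where the sum is finite and the integers $a_\gamma$ are independent of $N$ and $w$.

Thus $L_{w,m}(E)$ is the weight $w$ part of $\beta(E^{\otimes m})$. If $E'\subset E$ has codimension at most $k$ in each weight, it follows that
\begin{equation}\label{lip}
0\le\ell(E)-\ell(E')\le m\,b\,k\,N^{m-1}.
\end{equation}

{\bf 2. Distribution relations}. For a prime $p|N$ define two maps $P_m(N)\to P_m(N/p)$:
$$
(r_pW)(x)=W(px),\qquad(\pi_pW)(x)=p^{-m}\sum_{x'\mapsto x}W(x').
$$
Here $p(n,t)=(pn,pt)$, and the sum is over the fiber of the projection $A_N^m\to A_{N/p}^m$. Both maps commute with $\Gamma$, hence with $\beta$. Set
$$V^{\rm dist}(N)=\{f\in V(N):\ r_pf=\pi_pf\ \text{ for all primes }p|N\}.$$

\begin{proposition}\label{comp}
$d_{w,m}(N)=\ell(V^{\rm dist}(N))+O(N^{m-1}\log N)$.
\end{proposition}

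{\bf Proof}. We use the following results of [DG], \S\S5--6.

i) $C_\bullet(N)$ is a Lie algebra of polynomials $\psi$ as above under the Ihara bracket. Its depth filtration is the filtration by the degree in the $Y$'s. It has at most $N$ generators in each weight.

ii) ([DG], theorem 6.8, restated in [H].) Let $a(g,t)=\sum_l a_{g,l}t^l$, where $a_{g,l}$ is the coefficient of $Y_gX^l$. The depth one parts of the elements of $C_\bullet(N)$ are exactly the solutions of
$$
a(0,0)=0,\qquad a(-g,-t)=a(g,t),\qquad a(pg,t)=\sum_{g'\equiv g\ (N/p)}a(g',pt)\quad(p|N),
$$
where the constant term of the last equation is omitted if $pg=0$.

The function attached to $a$ is $f(n,t)=\sum_ga(g,t)\zeta_N^{gn}$. The second equation says that $f$ is even. The third, without the omission, is the Fourier transform of $\pi_pf=r_pf$. Let $E$ be the complexified depth one part of $C_\bullet(N)$. Then $E\cap V^{\rm dist}(N)$ has codimension $O(\log N)$ in both spaces.

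The $m$-th term of the lower central series of $C_\bullet(N)$ lies in depth $\ge m$. Its image in the depth $m$ graded quotient spans the depth $m$ part of $L(E)$. By i) its codimension in $C_w(N)$ is $O(N^{m-1})$. So $d_{w,m}(N)=\ell(E)+O(N^{m-1})$, and we apply (\ref{lip}).

\section{Ranks of sparse matrices}

{\bf 1. Ranks and traces}. Call a matrix over $\Z[z]$ {\it $K$-bounded}, where $K\ge2$, if in each row and each column the absolute values of all coefficients add up to at most $K$. The next lemma is the argument of [L], with a parameter. Integrals are taken over $|z|=1$ with respect to the invariant probability measure.

\begin{lemma}\label{luck}
Given $K$ and $\delta>0$, there is a real polynomial $h$ such that every $K$-bounded matrix $M(z)$ with $s$ columns satisfies
$$
\Bigl|\,\rk_{\Q(z)}M-\int\tr h\bigl(M(z)^*M(z)\bigr)\Bigr|\le\delta s.
$$
\end{lemma}

{\bf Proof}. For $|z|=1$ the eigenvalues of $M^*M$ lie in $[0,K^2]$. Let $r$ be the rank over $\Q(z)$, and let $D\in\Z[z]$ be a nonzero minor of size $r$. For all but finitely many $z$ exactly $r$ eigenvalues are nonzero. By the Cauchy--Binet formula their product is at least $|D(z)|^2$. By Jensen's formula $\int\log|D|\ge0$.

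Let $\nu(z)$ be the number of eigenvalues in $(0,\varepsilon]$, where $\varepsilon<1$. We obtain
$$\log(1/\varepsilon)\int\nu\ \le\ 2s\log K.$$
Choose $\varepsilon$ so that this gives $\int\nu\le\delta s/2$. Then take $h$ within $\delta/2$ of the function $\min(u/\varepsilon,1)$ on $0\le u\le K^2$.

\medskip
We will also use the following count. If $g$ is a nonzero integer matrix with $m$ columns, then
\begin{equation}\label{few}
\#\{n\in(\Z/N\Z)^m:\ gn=0\}\le\max|g_{ij}|\cdot N^{m-1}.
\end{equation}
Indeed, if $g_{ij}\ne0$, each choice of the other coordinates leaves at most $|g_{ij}|$ values for $n_j$.

{\bf 2. The constants $\lambda_m$}.

\begin{proposition}\label{limit}
There is a constant $\lambda_m$, independent of $w$, such that $\ell(V(N))=(b\lambda_m+o(1))N^m$.
\end{proposition}

{\bf Proof}. Let $\alpha$ be the sum of the $2^m$ sign changes, followed by $\beta$. It is given by an element of $\Z[\Gamma]$, and $\ell(V(N))$ is its rank on $P_{w,m}(N)$. Let $\Lambda$ be the lattice of integral forms of degree $w-m$ in $m$ variables. It has rank $b$. For a finite $\Gamma$-set $\Omega$ let $M_\Omega$ be the matrix of $\alpha$ on the functions $\Omega\to\Lambda$. It is $K$-bounded with $K$ independent of $\Omega$.

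Consider a sequence of sets $\Omega$ in which each $\gamma\ne1$ fixes $o(|\Omega|)$ points. By (\ref{few}) the sets $(\Z/N\Z)^m$ form such a sequence. The trace of $(M_\Omega^*M_\Omega)^k$ is a finite linear combination of the numbers of fixed points of elements of $\Gamma$, with coefficients independent of $\Omega$. After division by $|\Omega|$ it tends to a limit which does not depend on the sequence. By lemma \ref{luck} the same is true of $\rk M_\Omega/|\Omega|$. Call this limit $\lambda_{w,m}$, and put $\lambda_m=\lambda_{m,m}$.

Now let $\Omega$ be the image of $\Gamma$ in $GL_m(\F_q)$, for a prime $q\to\infty$. If the rank of $M_\Omega$ drops by $e$ modulo $q$, then $q^e$ divides a nonzero minor, which is at most $K^{b|\Omega|}$ in absolute value. So $e=o(|\Omega|)$. The action of $\Gamma$ on $\Lambda/q\Lambda$ factors through the group $\Omega$. Hence the functions $\Omega\to\Lambda/q\Lambda$ form a sum of $b$ copies of the regular representation of $\Omega$. Therefore $\lambda_{w,m}=b\lambda_m$.

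{\bf Remark}. The last equality is a special case of the theorem of [BJ] on twisted $L^2$-Betti numbers.

\section{Deforming the distribution relations}

Fix a finite set of primes $S$, and let $Q$ be their product. In this section $N\to\infty$ through the multiples of $Q$. For $z\in\C$ set
$$V^z=\{f\in V(N):\ r_pf=z\,\pi_pf\ \text{ for all }p\in S\}.$$
Then $V^1\supset V^{\rm dist}(N)$. The space $V^0$ consists of the $f$ supported on the points $(n,t)$ with $n$ prime to $Q$.

{\bf 1. The value $z=1$ is asymptotically generic}.

\begin{theorem}\label{deform}
For each $N$ the number $\ell(V^z)$ takes one value $\ell_{\rm gen}(N)$ for all but finitely many $z$, and
$$\ell(V^1)=\ell_{\rm gen}(N)+o(N^m).$$
\end{theorem}

{\bf Proof}. Write $W\in P_{w,m}(N)$ as $\sum_lW_l(n)\,t_1^{l_1}\cdots t_m^{l_m}$. The weight $w$ part of $(V^z)^{\otimes m}$ is defined by the following equations in the $i$-th argument, for $1\le i\le m$:
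\begin{gather}
W_l(\dots,n_i,\dots)-(-1)^{l_i}W_l(\dots,-n_i,\dots)=0,\label{par}\\
p^{l_i+1}W_l(\dots,pu,\dots)-z\sum_{n_i\equiv u\ (N/p)}W_l(\dots,n_i,\dots)=0.\label{dis}
\end{gather}
Here $p\in S$ and $u$ is a residue modulo $N/p$. Let $M'(z)$ be the matrix of this system. Let $M''(z)$ be obtained from it by adding the rows of $\beta$. Then
$$\ell(V^z)=\rk M''(z)-\rk M'(z),$$
which gives the first claim.

Let $M$ be either matrix. It has $bN^m$ columns and is $K$-bounded with $K$ independent of $N$. Apply lemma \ref{luck} both to $M(z)$ and to the constant matrix $M(1)$. It then suffices to prove, for each fixed $k$, that
\begin{equation}\label{mom}
\tr\bigl(M(1)^*M(1)\bigr)^k-\int\tr\bigl(M(z)^*M(z)\bigr)^k=O_k(N^{m-1}).
\end{equation}

Expand the trace as a sum over closed walks with $k$ steps. A step goes from a column $(n,l)$ to a column $(n',l')$, using two terms of one row. The number of walks starting at a given column is bounded. Each contributes a bounded multiple of a power $z^e$, and we call $e$ its degree. The left side of (\ref{mom}) is the contribution at $z=1$ of the closed walks of nonzero degree.

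To each step we attach a matrix $g\in GL_m(\Q)$, from a finite set independent of $N$, such that $Qg$ is integral and
\begin{equation}\label{step}
Qn'\equiv(Qg)\,n\pmod N.
\end{equation}
There are four cases.

1) The row is (\ref{par}) or a row of $\beta$. Then $n'=gn$ with $g\in\Gamma$, by (\ref{beta}). The degree is $0$.

2) The row is (\ref{dis}), and both terms or neither belong to the sum. Then $pn'=pn$. We take $g=1$. The degree is $0$.

3) The step goes from the sum in (\ref{dis}) to the first term. Then $n_i'=pn_i$, and the other coordinates agree. We let $g$ multiply the $i$-th coordinate by $p$. The degree is $-1$.

4) The step goes the opposite way. Then $pn_i'=n_i$. We let $g$ divide the $i$-th coordinate by $p$. The degree is $1$.

In all cases the degree equals $-\sum_{p\in S}{\rm ord}_p\det g$. So a walk of nonzero degree has $g_k\cdots g_1\ne1$. If the walk is closed and starts at $(n,l)$, then (\ref{step}) gives
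$$Q^k(g_k\cdots g_1-1)\,n\equiv0\pmod N.$$
The matrix on the left is integral, nonzero, and belongs to a finite set. By (\ref{few}) only $O_k(N^{m-1})$ columns start such a walk. This proves (\ref{mom}) and the theorem.

{\bf 2. Passing to $z=0$}.

\begin{proposition}\label{sand}
One has
$$
\ell(V^0)-o(N^m)\ \le\ \ell(V^1)\ \le\ b\lambda_mN^m\prod_{p\in S}(1-p^{-m})+o(N^m).
$$
\end{proposition}

{\bf Proof}. By theorem \ref{deform} we may replace $\ell(V^1)$ by $\ell_{\rm gen}(N)$. Let $\chi_p$ be multiplication by the characteristic function of $(pA_N)^m$. We use the same notation when $m=1$.

On $V(N)$ put $(T_pf)(x)=p^{-1}\sum_{py=x}f(y)$, where $y\in A_N$. The equation $r_pf=z\pi_pf$ is equivalent to $\chi_p(1-zT_p)f=0$. The operators $T_p$ commute with each other, and $T_p$ commutes with $\chi_q$ for $q\ne p$. So for small $z$, in weights $\le w$,
$$V^z=\prod_{p\in S}(1-zT_p)^{-1}\,V^0.$$
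Since rank is lower semicontinuous, $\ell_{\rm gen}(N)\ge\ell(V^0)$.

Elements of $(V^z)^{\otimes m}$ satisfy $r_pW=z^m\pi_pW$ for $p\in S$. So do their images under $\beta$. Consider all solutions of these equations in $L_{w,m}(V(N))$. For generic $z$ their dimension is at most what it is for $z=0$, where the equations read $\chi_pW=0$.

The $\chi_p$ are commuting projectors. They commute with $\beta$ and preserve $V(N)^{\otimes m}$. For $d|Q$ the image of $\prod_{p|d}\chi_p$ on $L_{w,m}(V(N))$ is isomorphic to $L_{w,m}(V(N/d))$. Therefore
$$\ell_{\rm gen}(N)\le\sum_{d|Q}\mu(d)\,\ell(V(N/d)),$$
and proposition \ref{limit} gives the upper bound.

\section{Functions supported on the units}

{\bf 1. One prime: the modular triangulation}. Let $S=\{p\}$ with $p\ge5$. We call a residue modulo $N$ a {\it unit} if it is prime to $p$. One has $V(N)=V^0\oplus V'$, where $V'=\chi_pV(N)\cong V(N/p)$.

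\begin{lemma}\label{tri}
In each fixed weight there is a subspace $R$ of $[V',V^0]$ of dimension $o(N^2)$ such that $[V',V^0]\subset[V^0,V^0]+R$.
\end{lemma}

{\bf Proof}. Identify $\Lambda^2V(N)$ with the antisymmetric functions $G(x,y)$ which are even in each variable. Use the coordinates $(x,y,u)=(x_1,-x_2,x_2-x_1)$ on $A_N^2$, so that $x+y+u=0$. By (\ref{circ}) the bracket is
$$(\partial G)(x,y,u)=G(x,y)+G(y,u)+G(u,x).$$
Fix the polynomial degree $k$. Let $\mathcal T$ be the space of functions of degree $k$ on such triples which are alternating, are invariant under the simultaneous change of sign, and vanish when no entry has a unit residue. It contains the degree $k$ part of $[V',V^0]$. We show that the image of $\Lambda^2V^0$ has codimension $o(N^2)$ in $\mathcal T$.

Define a finite graph. Its vertices are the triples of residues $(a,c,e)$ with sum zero and at least one unit, up to permutations and a common sign. Its edges are the pairs of units $(a,c)$, up to order and signs. The edge $(a,c)$ joins $(a,c,-a-c)$ to $(a,-c,c-a)$. Call it {\it regular} if the eight residues $\pm a$, $\pm c$, $\pm a\pm c$ are distinct.

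According to supports, $\mathcal T$ is a direct sum over the vertices, and the degree $k$ part of $\Lambda^2V^0$ is a direct sum over the edges. All summands have dimension at most $k+1$. The summand of a regular edge is mapped by $\partial$ into the sum of the summands of its two ends, and both components are isomorphisms. So the codimension in question is at most $k+1$ times the number of connected components of the graph formed by all vertices and the regular edges.

A vertex contains either three units or two. If $(a,c,e)$ has $p|e$, then the edge $(a,c)$ leads to a vertex with three units, since $c-a\equiv2c$ modulo $p$. Now let $(a,c,e)$ consist of three units. The edge $(a,c)$ leads to a vertex with only two units exactly when $a\equiv c$ modulo $p$. This happens for at most one of the three pairs: otherwise $a\equiv c\equiv e$ and $p|3a$. {\it This is the only place where $p\ge5$ is used.}

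Recall that a triangle of the modular triangulation is a triple of vectors which generate $\Z^2$ and have sum zero, up to order and a common sign. The dual graph of the triangulation is a trivalent tree. A triple $(a,c,e)$ defines a homomorphism $\theta:\Z^2\to\Z/N\Z$ taking the standard basis to $(a,c)$. By the previous paragraph, for every $B$ the tree contains a path of length $B$ without backtracking which starts at the standard triangle and whose image under $\theta$ is a path in our graph.

The vectors of its triangles lie in a finite symmetric subset of $\Z^2$ depending only on $B$. By (\ref{few}), all but $O_B(N)$ homomorphisms $\theta$ are injective on that subset. For these the image path has $B+1$ distinct vertices and regular edges. So the number of components is at most $N^2/B+O_B(N)$. Since $B$ is arbitrary, the lemma follows.

\begin{proposition}\label{ideal}
If $S=\{p\}$ with $p\ge5$, then $\ell(V^0)\ge b\lambda_mN^m(1-p^{-m})-o(N^m)$.
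\end{proposition}

{\bf Proof}. We work modulo weights greater than $w$. Let $I$ be the ideal of $L(V(N))$ generated by the spaces $R$ of lemma \ref{tri}. Its depth $m$ part is spanned by the brackets $[f_1,[\dots,[f_{m-2},r]]]$ with $f_j\in V(N)$ and $r\in R$. So $\dim I_{w,m}=o(N^m)$.

Modulo $I$ the subalgebra $L(V^0)$ is normalized by $V'$, hence is an ideal. The quotient by it is generated by $V'$. Thus $L(V(N))=L(V^0)+L(V')+I$. Since $\ell(V')=\ell(V(N/p))$, we get
$$\ell(V^0)\ge\ell(V(N))-\ell(V(N/p))-o(N^m).$$
It remains to apply proposition \ref{limit}.

{\bf 2. Several primes}. Now let $S$ be the set of all prime divisors of $N\ge3$. Then $V^0$ has dimension $\varphi(N)/2$ in each weight. By Witt's formula the $(w,m)$-component of the free Lie algebra on $V^0$ has dimension $F_{w,m}(N)+O(N^{m-1})$. We evaluate on configurations of the kind used in [D] and [H].

\begin{proposition}\label{star}
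Put $\vartheta=\prod_{p\in S}\frac{p-2}{p-1}$ if $3\notin S$, and $\vartheta=0$ if $3\in S$. Then
$$\ell(V^0)\ge\Bigl(1-m\binom m2\vartheta\Bigr)F_{w,m}(N)-O(N^{m-1}).$$
\end{proposition}

{\bf Proof}. The relations of $L(V^0)$ in depth $m$ lie in the kernel of the map
$$(V^0)^{\otimes m}\to P_m(N),\qquad f_1\otimes\dots\otimes f_m\mapsto f_1\circ(f_2\circ\cdots(f_m\circ1)).$$
By (\ref{circ}) the image of $W$ is $W(x_1,\dots,x_m)$ plus terms in which some argument of $W$ is $x_i-x_j$ with $i,j\ge1$.

Call a tuple of invertible residues $(n_1,\dots,n_m)$ {\it good} if no difference $n_i-n_j$ is invertible. Over a good tuple the additional terms vanish. So an element of the kernel vanishes over every good tuple, and over all tuples obtained from one by changes of signs.

If $3\in S$, the signs can always be chosen so that all $n_i\equiv1$ modulo $3$. Then the kernel is zero. Otherwise a given difference is invertible for a proportion $\vartheta$ of the tuples. So the weight $w$ part of the kernel has dimension at most
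$$b\,2^{-m}\binom m2\vartheta\,\varphi(N)^m=m\binom m2\vartheta\,F_{w,m}(N).$$

\section{Proofs of the main results}

{\bf 1. Proof of theorem \ref{C}}. Here $V^1=V^{\rm dist}(N)$. The lower bound follows from propositions \ref{comp}, \ref{sand} and \ref{star}. Notice that $\vartheta=0$ if $S$ contains $2$ or $3$.

By [DG] the depth one part of $C_\bullet(N)$ has dimension $\varphi(N)/2+O(1)$ in each weight. The Lie algebra it generates is a quotient of a free one. By the proof of proposition \ref{comp} this gives the upper bound.

{\bf 2. Proof of theorem \ref{A}}. a) Fix $B$ and let $S$ be the set of prime divisors of $N$ not exceeding $B$. There are finitely many possibilities for $S$. Since $V^{\rm dist}(N)\subset V^1$, propositions \ref{comp} and \ref{sand} give
$$d_{w,m}(N)\le b\lambda_mJ_m(N)\prod_{p>B}(1-p^{-m})^{-1}+o(N^m).$$
As $m\ge2$, the product tends to $1$ when $B\to\infty$, and $J_m(N)\ge N^m/\zeta(2)$.

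b) Let $p$ be the smallest prime divisor of $N$. In view of a), it suffices to prove
\begin{equation}\label{low}
d_{w,m}(N)\ge b\lambda_mN^m(1-p^{-m})-mb\,\eta(N)N^m-o(N^m).
\end{equation}
Passing to subsequences, we may assume that $p$ is constant or tends to infinity.

If $p$ is constant, take $S=\{p\}$. The distribution relation at another prime $q|N$ imposes at most $N/q$ conditions in each weight. So $V^{\rm dist}(N)$ has codimension at most $\eta(N)N$ in $V^1$ in each weight. Now (\ref{low}) follows from (\ref{lip}) and propositions \ref{comp}, \ref{sand} and \ref{ideal}.

If $p\to\infty$, then $V^{\rm dist}(N)$ has codimension at most $(\eta(N)+1/p)N$ in $V(N)$ in each weight. We use (\ref{lip}) and propositions \ref{comp} and \ref{limit}.

c) For $N=3^\nu$, part a) and theorem \ref{C} give $3^{-m}/m\le\lambda_m(1-3^{-m})$. In particular $\lambda_m>0$, so (\ref{main}) is a true asymptotic equivalence. For $N=5^\nu$, part b) and theorem \ref{C} give $\lambda_m(1-5^{-m})\le(2/5)^m/m$.

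To find $\lambda_2$, repeat the proof of lemma \ref{tri} with $k=0$, taking all triples as vertices and all pairs as edges. It shows that the image of $\partial$ has codimension $o(N^2)$ in the space of alternating functions on triples which are invariant under the common change of sign. This space has dimension $N^2/12+O(N)$.

To find $\lambda_3$, let $N=p\to\infty$ through the primes. Let $\mathfrak D_j$ be the dual of the weight $j$, depth $j$ part of the dihedral Lie coalgebra of $\mu_p$. By [G1], theorem 3.5 (see also [G2], [G3]), the weight $=$ depth part of the associated graded of $C_\bullet(p)$ is a Lie subalgebra of $\bigoplus\mathfrak D_j$. In degree one both have dimension $p/2+O(1)$. By [G1], theorems 1.2, 6.1 and 6.2, the homology of the complexes
$$
\Lambda^2\mathfrak D_1\to\mathfrak D_2,\qquad
\Lambda^3\mathfrak D_1\to\mathfrak D_2\otimes\mathfrak D_1\to\mathfrak D_3
$$
is given by the cohomology of $\Gamma_1(p;2)$ in degrees $1,0$ and of $\Gamma_1(p;3)$ in degrees $3,2,1$.

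So the first map has a cokernel of bounded dimension, and $\dim\mathfrak D_2=p^2/12+o(p^2)$. The $L^2$-Betti numbers of $GL_3(\Z)$ vanish [Bo]. By (\ref{few}) and the approximation theorem [L], [F], the Betti numbers of $\Gamma_1(p;3)$ are $o(p^3)$. Hence the second complex is exact up to $o(p^3)$. In particular triple brackets span $\mathfrak D_3$ up to $o(p^3)$, and
$$
d_{3,3}(p)=\frac{p^2}{12}\cdot\frac p2-\frac16\Bigl(\frac p2\Bigr)^3+o(p^3)=\frac{p^3}{48}+o(p^3).
$$
By part b), $\lambda_3=1/48$.

{\bf 3. Proof of corollary \ref{B}}. For $p=2,3$ use theorem \ref{C}, or the exact result of [H]. For $p\ge5$ the formula for $\rho_m(p)$ is a restatement of (\ref{main}). It is a decreasing function of $p$, so it remains to bound $\rho_m(5)$.

Let $U$ be the enveloping algebra of the Lie algebra generated by $C_1(5^\nu)$. Put $\rho_1(5)=1$. By the Poincar\'e--Birkhoff--Witt theorem $\dim U_m/(\varphi(5^\nu)/2)^m$ tends to a limit $u_m$, where
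$$\sum_{m\ge0}u_mt^m=\exp\sum_{j\ge1}\rho_j(5)\,\frac{t^j}j.$$
Since $\rho_2(5)=1$ and $\rho_3(5)=31/32$, we get $u_1=u_2=1$ and $u_3=95/96$. The algebra $U$ is generated in degree one, so $u_{i+j}\le u_iu_j$. Therefore
$$\rho_m(5)\le m\,u_m\le m\,(95/96)^{[m/3]}.$$

\vskip 3mm\noindent
{\bf REFERENCES}
\begin{itemize}
\item[{[Bo]}] Borel A.: {\it The $L^2$-cohomology of negatively curved Riemannian symmetric spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 95--105.
\item[{[BJ]}] Boschheidgen J., Jaikin-Zapirain A.: {\it Twisted $L^2$-Betti numbers of sofic groups}, preprint, 2022.
\item[{[BK]}] Broadhurst D.J., Kreimer D.: {\it Association of multiple zeta values with positive knots via Feynman diagrams up to 9 loops}, Phys. Lett. B 393 (1997), 403--412.
\item[{[Br1]}] Brown F.: {\it Mixed Tate motives over $\Z$}, Ann. of Math. 175 (2012), 949--976.
\item[{[Br2]}] Brown F.: {\it Depth-graded motivic multiple zeta values}, Compos. Math. 157 (2021), 529--572.
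\item[{[D]}] Deligne P.: {\it Le groupe fondamental unipotent motivique de ${\mathbb G}_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES 112 (2010), 101--141.
\item[{[DG]}] Deligne P., Goncharov A.B.: {\it Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.
\item[{[F]}] Farber M.: {\it Geometry of growth: approximation theorems for $L^2$ invariants}, Math. Ann. 311 (1998), 335--375.
\item[{[Gl]}] Glanois C.: {\it Periods of the motivic fundamental groupoid of ${\mathbb P}^1\setminus\{0,\mu_N,\infty\}$}, arXiv:1603.05155.
\item[{[G1]}] Goncharov A.B.: {\it Multiple polylogarithms, cyclotomy and modular complexes}, Math. Res. Lett. 5 (1998), 497--516; arXiv:1105.2076.
\item[{[G2]}] Goncharov A.B.: {\it The dihedral Lie algebras and Galois symmetries of $\pi_1^{(l)}({\mathbb P}^1-(\{0,\infty\}\cup\mu_N))$}, Duke Math. J. 110 (2001), 397--487.
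\item[{[G3]}] Goncharov A.B.: {\it Motivic fundamental group of ${\mathbb G}_m-\mu_N$ and modular manifolds}, arXiv:1910.10321.
\item[{[H]}] Hirose M.: {\it Mixed Tate motives and cyclotomic multiple zeta values of level $2^n$ or $3^n$}, arXiv:2408.15975.
\item[{[L]}] L\"uck W.: {\it Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994), 455--481.
\item[{[O]}] Ouyang Y.: {\it On the universal norm distribution}, J. Ramanujan Math. Soc. 17 (2002), 287--311.
\end{itemize}

\end{document}
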